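# Finite propagation, higher orbital integrals and the Atiyah–Patodi–Singer formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected linear real reductive group acting properly and cocompactly on a manifold with boundary. Piazza, Posthuma, Song and Tang expressed the pairing of the index class with a higher orbital integral as a fixed point integral minus half a delocalized eta invariant. We give a short proof, using finite propagation speed, one kernel estimate and one commutator. Their argument relies on a splitting of the reduced Dirac operator that does not hold in general. We recover their formula whenever the splitting holds, compute the boundary term without it, and show by an example that the resulting correction cannot be dropped.

## 1. Introduction

This note concerns higher index theory for proper actions of a connected linear real reductive group $G$. The model case is a Galois covering with boundary. There, for suitable groups, the trace of a nontrivial conjugacy class pairs with the Atiyah–Patodi–Singer (APS) index class to give $-\frac12$ times Lott's delocalized eta invariant [Lo, LP].

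For a Lie group the trace becomes the orbital integral $\tau_g$ of a semisimple element $g$, and fixed points contribute. Hochs and Wang [HW] treated manifolds without boundary. Song and Tang [ST] generalized $\tau_g$ to cyclic cocycles $\Phi^P_g$, where $P=MAN$ is a cuspidal parabolic subgroup and $g\in M$ is semisimple. Hochs, Song and Tang [HST] computed the corresponding indices by passing to the quotient by $AN$.

On manifolds with boundary, the pairing with $\tau_g$ was computed in [HWW] for compact conjugacy classes. Piazza, Posthuma, Song and Tang [PPST] removed this restriction and treated $\Phi^P_g$; see also [PT]. Their proof uses the $b$-calculus over Lafforgue's algebra [PP], relative cyclic cohomology, a computer-assisted transgression, resolvent and Gaussian estimates, and a Kasparov product. We need none of these.

Let $Y_0$ be a cocompact proper $G$-manifold with boundary, $Y$ its extension by a cylindrical end, and $D$ an invariant twisted Spin$^c$ Dirac operator. The first result is the degree zero theorem of [PPST].

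**Theorem 1.1.** *Let $g\in G$ be semisimple and let $D_{\partial Y}$ be $L^2$-invertible. Then*
$$\eta_g(D_{\partial Y})=\frac1{\sqrt\pi}\int_0^\infty\tau_g^{\partial Y}\big(D_{\partial Y}e^{-tD_{\partial Y}^2}\big)\frac{dt}{\sqrt t}$$
*converges, and*
$$\langle\tau^Y_g,\operatorname{Ind}_\infty(D)\rangle=\int_{Y_0^g}c^g\,\mathrm{AS}_g(D)-\tfrac12\eta_g(D_{\partial Y}).$$

Here $\mathrm{AS}_g$ is the Atiyah–Segal–Singer form and $c^g$ is a cut-off function for the action of the centralizer of $g$.

For the higher theorem, assume that the metric is slice compatible. Then $D$ induces an operator $D^N$ on $Y_{MA}=N\backslash Y=Y_M\times A$. Also $Y_M=Y/AN$ carries a twisted Dirac operator $D_{Y_M}$, described in [PPST, §9] and recalled in Section 3. In [PPST, §8.2] these are related by
$$D^N=D_{Y_M}\hat\otimes1+1\hat\otimes D_A.\tag{1.1}$$
This identity is asserted there for all slice compatible metrics, but it can fail. We therefore do not assume it.

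**Theorem 1.2.** *Let the metric be slice compatible and let $D_{\partial Y}$ be $L^2$-invertible. Then*
$$\langle\Phi^P_{Y,g},\operatorname{Ind}_\infty(D)\rangle=\int_{(Y_0/AN)^g}c^g\,\mathrm{AS}(Y_0/AN)_g-\tfrac12\tilde\eta_g,\tag{1.2}$$
*where $\tilde\eta_g$, defined in (7.1), depends only on the boundary. Moreover:*

1. *If (1.1) holds, then $D_{\partial Y_M}$ is invertible and $\tilde\eta_g=\eta_g(D_{\partial Y_M})$.*
2. *Whenever $D_{\partial Y_M}$ is invertible, $\tilde\eta_g=\eta_g(D_{\partial Y_M})-2\,\mathrm{sf}_g$. Here $\mathrm{sf}_g$ is the higher spectral flow along the segment joining the boundary operators of the two sides of (1.1). It vanishes if this segment consists of invertible operators.*

The main theorem of [PPST] is (1.2) with $\eta_g(D_{\partial Y_M})$ in place of $\tilde\eta_g$. So we obtain it exactly as printed under the identity on which its original proof rests, and more generally whenever $D_{\partial Y_M}$ is invertible and $\mathrm{sf}_g=0$. We do not prove the printed formula without any proviso, because it is false in that generality.

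**Proposition 1.3.** *For $G=SL_2(\mathbb C)\times\mathbb R$ there is an example in which the metric, the spin structure and the twisting connection are induced from a slice, both $D_{\partial Y}$ and $D_{\partial Y_M}$ are invertible, and $\tilde\eta_g\neq\eta_g(D_{\partial Y_M})$.*

The proof rests on one observation. If $f$ is supported in the spectral gap of $D_{\partial Y}$, then the kernel of $f(D)$ decays rapidly along the cylinder and satisfies Harish-Chandra's estimates along $G$. Such operators represent the index class, and they descend directly to $N\backslash Y$.

Most of the ingredients have earlier sources.

- The finite propagation method is that of Cheeger, Gromov and Taylor [CGT].
- Functions supported in the gap underlie Roe's localized index [Ro]; see [GHM] for proper actions and [Ze] for product formulas.
- Lemma 4.1 is a geometric form of the classical $L^2$ description of Harish-Chandra's Schwartz space; compare [Be]. Lemma 4.3 is the derivation argument of [CM].
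- Proposition 5.1 is an elementary form of Melrose's defect formula [Me].
- The descent to $N\backslash Y$ and Lemma 6.1 are due to [HST].
- Viewing spectral flow as an index on a cylinder goes back to [APS]; see [HY] for proper actions.

**The paper is organized as follows.** Sections 2 and 3 fix notation and list the results we quote. Section 4 constructs the index class and Section 5 proves Theorem 1.1. Section 6 carries out the reduction and Section 7 proves Theorem 1.2. The appendix proves Proposition 1.3.

## 2. Notations

- $K$ is a maximal compact subgroup, with mass one, and $|x|$ is the distance from $K$ to $xK$ in $G/K$.
- $\Xi$ is Harish-Chandra's function, and $\Xi_s(x)=\Xi(x)(1+|x|)^{-s}$.
- $G_g$ is the centralizer of $g$.
- $Y_0=G\times_KZ_0$, $\ X=\partial Y_0=G\times_KS$ and $Y=G\times_KZ$. The measure on $Y$ is written $dx\,dz$.
- $u$ is the coordinate on the end $[0,\infty)\times X$, extended by $0$. All structures, including the slice, are of product type near $X$.
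- $\kappa_T$ is the kernel of an operator $T$, and $1_U$ is the indicator function of $U$.
- As in [PPST], the numbers $\dim Y$, $\dim G/K$ and $m=\dim A$ are even.

Except where $P$ is involved, $G$ may also stand for $M$ or $MA$. Theorem 1.1 will be proved for these groups too, and for graded twisting bundles.

## 3. Geometric preliminaries

### 3.1. The group

We use four classical facts; see [V] for disconnected groups.

**(H1)** The unit neighbourhood of $KxK/K$ in $G/K$ has volume at least $c\,\Xi(x)^{-2}$. This follows from the Cartan integration formula and the bound $\Xi(a)\ge a^{-\rho}$ on the positive chamber [Wa, §4.5].

**(H2)** For large $s$ we have $\Xi_s*\Xi_s\le C\,\Xi_s$, and convolution by $\Xi_s$ is bounded on $L^2(G)$ [La, §4.1].

**(H3)** For semisimple $g$ the map $hG_g\mapsto hgh^{-1}$ is proper, and $\int_{G/G_g}\Xi_s(hgh^{-1})\,dh<\infty$ for large $s$ [HC, Theorem 6].

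**(H4)** For each $s$ there is $s'$ with $e^{\rho(l)}\int_N\Xi_{s'}(ln)\,dn\le C\,\Xi^{MA}_s(l)$ for $l\in MA$ [HC, Lemma 21]. Here $e^{2\rho(l)}=|\det\operatorname{Ad}(l)|_{\mathfrak n}|$.

### 3.2. Operators

A *Dirac-type operator* is an invariant symmetric first order operator on a Hermitian bundle $E$ whose square has the principal symbol of a Laplacian. On $Y$ it is odd for a grading of $E$, and on the end it equals
$$D_{\rm cyl}=\begin{pmatrix}0&\partial_u+B\\-\partial_u+B&0\end{pmatrix},\qquad D_{\rm cyl}^2=-\partial_u^2+B^2,\qquad B=D_{\partial Y}.\tag{3.1}$$
The estimates of Section 4 also apply to $X$ and to $\mathbb R\times X$.

The geometry is bounded, so local elliptic estimates are uniform. The group $e^{itD}$ has unit propagation speed. Hence [CGT]
$$\|1_Uf(D)1_{U'}\|\le\frac1{2\pi}\int_{|t|\ge d(U,U')}|\hat f(t)|\,dt.\tag{3.2}$$

For the Dirac operator of a Clifford connection we quote the local equivariant index theorem [BGV, Theorem 6.16]. For every test function $\chi$,
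$$\lim_{t\to0}\int_Y\chi(y)\operatorname{str}\big(\kappa_{e^{-tD^2}}(y,gy)g\big)\,dy=\int_{Y^g}\chi\,\mathrm{AS}_g(D).\tag{3.3}$$
The statement is local, so compactness of $Y$ is not needed. If $g$ reverses orientation, then $Y^g$ is odd-dimensional and the same rescaling proof gives $0$ on both sides.

### 3.3. The reduced operators

Slice compatibility means that the metric comes from $TY=G\times_K(\mathfrak p\oplus TZ)$ and $K$-invariant metrics on the two summands. Write $E=G\times_K(S_{\mathfrak p}\hat\otimes E_Z)$ and
$$\mathfrak p=(\mathfrak p\cap\mathfrak m)\oplus\mathfrak q\oplus\mathfrak a,\qquad\mathfrak q=\{n-\theta n:n\in\mathfrak n\}\cong\mathfrak k/(\mathfrak k\cap\mathfrak m).$$
Give $Y_M=M\times_{K\cap M}Z$ its slice compatible metric. Then $D_{Y_M}$ is the Dirac operator of the graded Clifford module induced from $S_{\mathfrak p\cap\mathfrak m}\hat\otimes S_{\mathfrak q}\hat\otimes E_Z$, with $S_{\mathfrak q}$ as part of the twisting bundle. By definition $\mathrm{AS}(Y_0/AN)_g=\mathrm{AS}_g(D_{Y_M})$.

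Normalize Haar measures so that $dx=e^{2\rho(l)}dk\,dl\,dn$ for $x=kln$, $l\in MA$. The quotient measure on $Y_{MA}$ is then $e^{-2\rho}dl\,dz$. Let $D^N$ be $e^{-\rho}De^{\rho}$ acting on $N$-invariant sections. It is $MA$-invariant and symmetric for $dl\,dz$. Put
$$\mathcal D_0=D_{Y_M}\hat\otimes1+1\hat\otimes D_A,\qquad R=D^N-\mathcal D_0.$$

**Lemma 3.1.** *For every smooth real function $\chi(u)$ that is constant for large $u$, the operator $\mathcal D_0+\chi R$ is of Dirac type.*

*Proof.* View sections as $K$-equivariant maps $G\to S_{\mathfrak p}\otimes C^\infty(Z,E_Z)$. Up to order zero, $D=\sum c(X_i)X_i+D_Z$, where $(X_i)$ is an orthonormal basis of $\mathfrak p$. The same formula without the $\mathfrak q$ directions gives $\mathcal D_0$.

On an $N$-invariant section restricted to $MA$, the element $X_\alpha=n_\alpha-\theta n_\alpha\in\mathfrak q$ acts as $-(n_\alpha+\theta n_\alpha)\in\mathfrak k$. By equivariance this is a Lie derivative along a vector field $V_\alpha$ tangent to the $K$-orbits in $Z$. So $R=\sum c(X_\alpha)V_\alpha$ up to order zero. Hence $R$ commutes with $\chi$, and $(\mathcal D_0+\chi R)^2$ has principal symbol $|\xi|^2+\chi^2\sum\xi(V_\alpha)^2$. ∎

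## 4. Schwartz functions of $D$ and the index class

Let $\mathcal B$ be the Fréchet space of invariant operators with smooth kernels such that, for all $j$ and $s$,
$$|\nabla^j\kappa_T(z,xz')|\le C_{j,s}\,\Xi(x)\big(1+d(z,xz')\big)^{-s}\qquad(x\in G,\ z,z'\in Z).$$
Let $\mathcal A$ consist of those satisfying the same bounds with an extra factor $(1+u(z))^{-s}$. Note that $1+d(z,xz')$ is comparable to $1+|x|+d(z,z')$.

Write $\tilde T(x)$ for the operator on $L^2(Z,E)$ with kernel $\kappa_T(z,xz')x$. Composition becomes convolution, and $\tilde T(k_1xk_2)=k_1\tilde T(x)k_2$. By (H2), $\mathcal B$ is an algebra of bounded operators and $\mathcal A$ is an ideal in it. The norm closure of $\mathcal A$ is the algebra $C^*(Y_0\subset Y)^G$ of [PPST].

### 4.1. The kernel estimate

**Lemma 4.1.** *Let $T$ be invariant, with all $D^aTD^b$ bounded. Let $y\in Z$ and $y'=xz'$, and let $U,U'$ be the $2$-neighbourhoods of $Ky$ and $Ky'$. Then*
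$$|\nabla^j\kappa_T(y,y')|\le C\,\Xi(x)\max_{a,b\le n}\|1_UD^aTD^b1_{U'}\|,$$
*where $C$ and $n$ depend only on $j$ and the geometry.*

*Proof.* Choose a maximal family $k_1,\dots,k_J\in K$ such that the unit balls $U'_i$ about the points $k_iy'$ are disjoint. The balls of radius $2$ cover $Ky'$. Projecting to $G/K$, we see that $J$ balls of a fixed radius cover the unit neighbourhood of $KxK/K$. By (H1), $J\ge c\,\Xi(x)^{-2}$.

Let $U_1$ be the unit neighbourhood of $Ky$. Invariance and the Sobolev inequality at $(k_iy,k_iy')$ give
$$|\nabla^j\kappa_T(y,y')|^2\le C\sum_{a,b\le n'}\|1_{U_1}D^aTD^b1_{U_i'}\|_{HS}^2 .$$
Summing over $i$ gives
$$J\,|\nabla^j\kappa_T(y,y')|^2\le C\sum_{a,b\le n'}\|1_{U_1}D^aTD^b1_{U'}\|_{HS}^2 .$$
The volume of $U_1$ is bounded independently of $y\in Z$. So a second use of the Sobolev inequality bounds these Hilbert–Schmidt norms by the operator norms in the statement. ∎

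**Proposition 4.2.**

1. *The map $f\mapsto f(D)$ is continuous from $\mathcal S(\mathbb R)$ to $\mathcal B$.*
2. *(Locality.) For $L\ge1$ one can write $f=f_L+f'_L$ so that $f'_L(D)=O(L^{-\infty})$ in $\mathcal B$, while $\kappa_{f_L(D)}(y,\cdot)$ is supported in the $L$-ball about $y$ and depends only on $D$ there.*
3. *If $B^2\ge\delta^2$ and $f\in C_c^\infty(-\delta,\delta)$, then $f(D)\in\mathcal A$.*

*Proof.* (1) The $K$-orbits in $Z$ have bounded diameter, so $d(U,U')\ge d(y,y')-C$. Apply (3.2) to $\lambda^{a+b}f(\lambda)$, then Lemma 4.1.

(2) Let $\hat f_L(t)=\hat f(t)\chi_0(t/L)$, where $\chi_0\in C_c^\infty(-1,1)$ is even and equals $1$ near $0$. Then $f'_L=O(L^{-\infty})$ in $\mathcal S(\mathbb R)$, and finite propagation gives the rest.

(3) By (3.1), $f(D_{\rm cyl})=0$. Compare $D$ with $D_{\rm cyl}$ at $z$, using (2) with $L=u(z)-1$. ∎

### 4.2. The index class

**Lemma 4.3.** *The algebra $\mathcal A$ is holomorphically closed in its norm closure.*

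*Proof.* Let $T\in\mathcal A$ with $1+T$ invertible. Then $(1+T)^{-1}=1-T+T'$, where $T'=T(1+T)^{-1}T$. We show that $T'\in\mathcal A$.

The function $\ell(xz)=|x|$ is Lipschitz, so elements of $\mathcal B$ have bounded iterated commutators with $\ell$. The same then holds for $(1+T)^{-1}$, and hence for $D^aT'D^b$. Since $\ell\le C$ on $U$ and $\ell\ge|x|-C$ on $U'$, we get $\|1_UD^aT'D^b1_{U'}\|=O(|x|^{-\infty})$.

The operators $u^kD^aT'D^bu^k$ are also bounded, so the same norm is $O((u(z)+u(z'))^{-\infty})$. Lemma 4.1 now gives $T'\in\mathcal A$. The argument applies equally to matrices. ∎

Fix $\delta>0$ and $\phi\in C_c^\infty([0,\delta^2))$ with $\phi(0)=1$. The parametrix $Q=\frac{1-\phi(D^2)}{D^2}D^-$ of $D^+$ has remainders $\phi_\pm=\phi(D^2)|_{E^\pm}$. Its Connes–Skandalis idempotent is
$$p(D)=\begin{pmatrix}\phi_+^2&\phi_+(1+\phi_+)Q\\ \phi_-D^+&1-\phi_-^2\end{pmatrix}.$$
Put $e_1=\operatorname{diag}(0,1)$ and $T(D)=p(D)-e_1$. The entries of $T(D)$ are blocks of operators $f(D)$ with $f\in C_c^\infty(-\delta,\delta)$. Thus $T(D)\in\mathcal B$ always, and $T(D)\in\mathcal A$ if $B^2\ge\delta^2$. In the latter case we set
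$$\operatorname{Ind}_\infty(D)=[p(D)]-[e_1]\in K_0(\mathcal A)=K_0(C^*(Y_0\subset Y)^G).$$

This is the class of [PPST]. That class is given by the same matrix for another parametrix, and linear interpolation of the parametrices gives a homotopy.

The pairings with $\tau_g$ and $\Phi^P_g$ also agree with those of [PPST]. Indeed, the intersection of $\mathcal A$ with the smooth algebra used there is dense and holomorphically closed, and on it the cocycles are given by the same integrals.

Finally, the class is constant along affine paths of Dirac-type operators with invertible boundary operators. Along such a path the resolvents, and hence $p(D)$, are norm continuous.

## 5. Delocalized traces and the APS formula

For $T\in\mathcal B$, (H3) defines a bounded function on $Z$,
$$\operatorname{tr}_g(T)(z)=\int_{G/G_g}\operatorname{tr}\big(\kappa_T(z,hgh^{-1}z)\,hgh^{-1}\big)\,dh.$$
Define $\operatorname{str}_g(T)$ in the same way with the supertrace. Write $\tau_g^Y$ and $\operatorname{Str}_g$ for the integrals of these functions over $Z$. By Fubini's theorem and the trace property of orbital integrals, $\tau^Y_g(T_1T_2)=\tau^Y_g(T_2T_1)$ for $T_1\in\mathcal A$ and $T_2\in\mathcal B$.

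Let $f\in\mathcal S(\mathbb R)$ be even. By (3.1), $\operatorname{str}_gf(D_{\rm cyl})=0$. By locality, $\operatorname{str}_gf(D)=O(u^{-\infty})$. So $\operatorname{Str}_gf(D)$ converges and is continuous in $f$, whether or not $B$ is invertible.

### 5.1. The boundary term

**Proposition 5.1.** *For every Schwartz function $k$ on $[0,\infty)$,*
$$\operatorname{Str}_g\big(D^2k(D^2)\big)=\frac1{2\pi}\int_{\mathbb R}\tau_g^X\big(B\,k(\xi^2+B^2)\big)\,d\xi.$$

*Proof.* By continuity we may assume that $k$ has compact support. Put $T=Dk(D^2)$, and let $T_1=k_1(D^2)$, where $k_1$ has compact support and $k_1k=k$. Let $\psi(u)$ fall from $1$ to $0$ on $[L,L+1]$, so that $\psi T\in\mathcal A$. Since $T=TT_1$, the trace property gives
$$\operatorname{Str}_g(D\psi T)=\operatorname{Str}_g(T_1D\cdot\psi T)=-\operatorname{Str}_g(\psi TD).$$
Therefore $2\operatorname{Str}_g(\psi DT)=-\operatorname{Str}_g([D,\psi]T)$.

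Let $L\to\infty$. By locality we may replace $D$ by $D_{\rm cyl}$ on the right. There
$$[D_{\rm cyl},\psi]D_{\rm cyl}=\psi'\operatorname{diag}(-\partial_u+B,\,-\partial_u-B).$$
The terms in $\partial_u$ cancel in the supertrace, and $\int\psi'\,du=-1$. A Fourier transform in $u$ gives the formula. ∎

### 5.2. The local term

**Proposition 5.2.** *If $D$ is the Dirac operator of a Clifford connection, then*
$$\lim_{t\to0}\operatorname{Str}_ge^{-tD^2}=\int_{Y_0^g}c^g\mathrm{AS}_g(D).$$

*Proof.* Decompose $e^{-t\lambda^2}$ as in Proposition 4.2(2), with $L=1$. The remainder tends to $0$ in $\mathcal S(\mathbb R)$ as $t\to0$. So, both here and in (3.3), we may replace the heat kernel by the kernel $\kappa_t$ of the first part. This kernel has propagation at most $1$, and its function $\operatorname{str}_g$ vanishes for $u>1$.

Let $\psi(u)$ fall from $1$ to $0$ on $[1,2]$. Let $c$ be a cut-off function for $G$ with $c\psi$ compactly supported. We must find the limit of
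$$\int_{G/G_g}\int_Y(c\psi)(hy)\operatorname{str}\big(\kappa_t(y,gy)g\big)\,dy\,dh.\tag{5.1}$$
The inner integral vanishes unless $hgh^{-1}$ moves some point of $\operatorname{supp}(c\psi)$ by at most $1$. By properness and (H3), this confines $h$ to a compact set $\Omega\subset G/G_g$ independent of $t$.

Choose $b\in C_c^\infty(G)$ with $\int_{G_g}b(hv)\,dv=1$ for $h\in\Omega$, and put $c^g(y)=\int_Gb(h)c(hy)\,dh$. Then $c^g\psi$ is a test function, and (5.1) equals
$$\int_Yc^g\psi\operatorname{str}\big(\kappa_t(y,gy)g\big)\,dy.$$
If $y\in Y^g$ and $(c\psi)(hy)\ne0$, then $h\in\Omega$. Hence $c^g$ is a cut-off function for $G_g$ on $Y^g\cap\{\psi\neq0\}$.

Now apply (3.3). The end contributes nothing, because there $\mathrm{AS}_g$ is pulled back from $X^g$ and has no top degree part. ∎

### 5.3. The index formula in degree zero

Let $\beta\in C_c^\infty([0,\delta^2))$ with $\beta(0)=1$. Apply Proposition 5.1 to $k_t(\mu)=(e^{-t\mu}-\beta(\mu))/\mu$ and let $t\to0$. Proposition 5.2 gives, without any invertibility assumption,
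$$\operatorname{Str}_g\beta(D^2)=\int_{Y_0^g}c^g\mathrm{AS}_g(D)-\tfrac12\eta_g^\beta(B),\qquad\eta_g^\beta(B):=\lim_{t\to0}\frac1\pi\int_{\mathbb R}\tau_g^X\big(Bk_t(\xi^2+B^2)\big)\,d\xi.\tag{5.2}$$
In particular, this limit exists.

Suppose now that $B^2\ge\delta^2$. Then $Be^{-vB^2}$ decays exponentially in $\mathcal B$ as $v\to\infty$. To see this, multiply $\lambda e^{-v\lambda^2}$ by a smooth function equal to $0$ near the origin and to $1$ for $|\lambda|\ge\delta$, and use Proposition 4.2(1). For $\mu\ge\delta^2$ we have $k_t(\mu)=\int_t^\infty e^{-v\mu}dv$. Integrating in $\xi$ first gives
$$\eta_g^\beta(B)=\lim_{t\to0}\frac1{\sqrt\pi}\int_t^\infty\tau_g^X\big(Be^{-vB^2}\big)\frac{dv}{\sqrt v}=\eta_g(B).\tag{5.3}$$

*Proof of Theorem 1.1.* We have $\langle\tau_g^Y,\operatorname{Ind}_\infty(D)\rangle=\tau^Y_g(T(D))=\operatorname{Str}_g\phi(D^2)^2$. Take $\beta=\phi^2$ in (5.2) and (5.3). ∎

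## 6. Higher cocycles and reduction

Put $H(kman)=\log a$. The cyclic cocycle of [ST] gives, on $\mathcal A$,
$$\begin{aligned}\Phi^P_{Y,g}(T_0,\dots,T_m)=\int_{M/M_g}\int_{K\times N}\int_{G^m}&\det\big(H(x_1\cdots x_mk),\dots,H(x_mk)\big)\\&\times\operatorname{Tr}\Big(\tilde T_0\big(khgh^{-1}nk^{-1}(x_1\cdots x_m)^{-1}\big)\tilde T_1(x_1)\cdots\tilde T_m(x_m)\Big).\end{aligned}$$
Its pairing with the index class is $c_m\Phi^P_{Y,g}(T(D),\dots,T(D))$. As in [HST, PPST], we normalize $c_m$ so that the pairing equals $1$ for the operator $D_A$ on $G=A$.

### 6.1. First reduction

For $l\in MA$ put $\tilde T^N(l)=e^{\rho(l)}\int_N\tilde T(ln)\,dn$. This converges by (H4).

**Lemma 6.1.** *With $l_j=m_ja_j$, the number $\Phi^P_{Y,g}(T_0,\dots,T_m)$ equals*
$$\Phi_g^{MA}(T_0^N,\dots,T_m^N):=\int_{M/M_g}\int_{(MA)^m}\det(\log a_1,\dots,\log a_m)\operatorname{Tr}\Big(\tilde T_0^N(hgh^{-1}l_1^{-1})\tilde T^N_1(l_1l_2^{-1})\cdots\tilde T_m^N(l_m)\Big).$$

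*Proof.* Substitute $x_j\cdots x_mk=k_jl_jn_j$. The Jacobian is $\prod e^{2\rho(l_j)}$, and all variables in $K$ drop out by equivariance. Set $l_0=hgh^{-1}$ and $l_{m+1}=e$. The $m+1$ integrals over $N$ are
$$\int_N\tilde T_j(l_jnl_{j+1}^{-1})\,dn=e^{-\rho(l_j)-\rho(l_{j+1})}\,\tilde T_j^N(l_jl_{j+1}^{-1}),$$
and these factors cancel the Jacobian. The same substitution, applied to absolute values, proves convergence by (H2)–(H4). ∎

**Lemma 6.2.** *For $f\in\mathcal S(\mathbb R)$ we have $f(D)^N=f(D^N)$. If $B^2\ge\delta^2$, the boundary operator of $D^N$ satisfies the same bound.*

*Proof.* Both kernels depend continuously on $f$, so assume that $\hat f$ has compact support. By finite propagation, $e^{itD}$ acts on all smooth sections and preserves $N$-invariance. Uniqueness for the wave equation gives $e^{-\rho}e^{itD}e^\rho=e^{itD^N}$ on $N$-invariant sections. Hence $e^{-\rho}f(D)e^\rho=f(D^N)$. Integrating over the $N$-orbits shows that the left side has kernel $f(D)^N$.

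If $f\in C_c^\infty(-\delta,\delta)$, then $f(D_{\rm cyl})=0$, so $f(D^N_{\rm cyl})=0$. By (3.1) this is the second assertion. ∎

For a Dirac-type operator $\mathcal D$ on $Y_{MA}$, define a function $\omega(\mathcal D)$ on $Z$ by the formula for $c_m\Phi_g^{MA}(T(\mathcal D),\dots,T(\mathcal D))$, omitting the last integration over $Z$ in the trace. The two lemmas give
$$\langle\Phi^P_{Y,g},\operatorname{Ind}_\infty(D)\rangle=\langle\Phi_g^{MA},\operatorname{Ind}_\infty(D^N)\rangle=\int_Z\omega(D^N).\tag{6.1}$$

### 6.2. Second reduction

The determinant in $\Phi_g^{MA}$ is unchanged if its columns are replaced by the differences $\log a_j-\log a_{j+1}$. A Fourier transform along $A$ turns these into derivatives in $\nu\in\mathfrak a^*$. So, with $T=T(\mathcal D)$ and a constant $c_m'$,
$$\omega(\mathcal D)=c_m'\operatorname{tr}_g\int_{\mathfrak a^*}\hat T\,(d\hat T)^m.\tag{6.2}$$

**Proposition 6.3.** *There is $\beta\in C_c^\infty([0,\delta^2))$ with $\beta(0)=1$, depending only on $\phi$ and $m$, such that*
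$$\omega(D'\hat\otimes1+1\hat\otimes D_A)=\operatorname{str}_g\beta(D'^2)$$
*for every Dirac-type operator $D'$ on $Y_M$ or on $\mathbb R\times\partial Y_M$.*

*Proof.* Let $\gamma$ be the grading for $D'$. The Fourier transform of the operator is $D'\otimes1+\gamma\otimes\hat D_A(\nu)$, with square $D'^2+|\nu|^2$. Therefore $\hat T(\nu)$ is a finite sum of terms
$$\phi_i(D'^2+|\nu|^2)\cdot(\text{monomial in }D',\gamma,\nu)\otimes(\text{constant matrix on }S_{\mathfrak a}),$$
with $\phi_i\in C_c^\infty([0,\delta^2))$. Using only $\gamma^2=1$ and $\gamma D'=-D'\gamma$, we obtain
$$c_m'\int_{\mathfrak a^*}\operatorname{tr}_{S_{\mathfrak a}}\big(\hat T(d\hat T)^m\big)=\alpha(D'^2)+\gamma\beta(D'^2)+(\text{odd operator}),$$
where $\alpha,\beta\in C_c^\infty([0,\delta^2))$ do not depend on $D'$. We evaluate this identity on two matrices.

First take $D'=\left(\begin{smallmatrix}0&\lambda\\\lambda&0\end{smallmatrix}\right)$. The trace of the right side is $2\alpha(\lambda^2)$. The trace of the left side is a multiple of the Chern number of a family of idempotents on $\mathfrak a^*$, constant near infinity. This number is independent of $\lambda$ and vanishes for $\lambda\ge\delta$. So $\alpha=0$.

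Next take $D'=0$ on $\mathbb C$, with $\gamma=1$. The normalization of $c_m$ gives $\beta(0)=1$.

Since $\operatorname{tr}_g$ vanishes on odd operators, (6.2) finishes the proof. ∎

## 7. The index theorem for higher orbital integrals

Choose $\delta$ with $D_{\partial Y}^2\ge\delta^2$. If $D_{\partial Y_M}$ is invertible, also require $D_{\partial Y_M}^2\ge\delta^2$. Let $\beta$ be given by Proposition 6.3.

### 7.1. The formula of [PPST]

Assume (1.1). The square of the boundary operator of $D^N$ is $D_{\partial Y_M}^2+D_A^2$, and $D_A^2$ has spectrum $[0,\infty)$ if $m>0$. So Lemma 6.2 gives $D_{\partial Y_M}^2\ge\delta^2$. By (6.1), Proposition 6.3, (5.2) and (5.3),
$$\langle\Phi^P_{Y,g},\operatorname{Ind}_\infty(D)\rangle=\operatorname{Str}_g\beta(D_{Y_M}^2)=\int_{(Y_0/AN)^g}c^g\,\mathrm{AS}(Y_0/AN)_g-\tfrac12\eta_g(D_{\partial Y_M}).$$
This is the formula of [PPST]. The argument applies to any twisted Dirac operator $D_{Y_M}$ satisfying (1.1), whatever metric is used to define it.

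### 7.2. The general case

Let $\chi$ rise from $0$ to $1$ on $[0,1]$. On $\mathbb R\times\partial Y_{MA}$ put $\mathcal C=\mathcal D_{0,\rm cyl}+\chi(u)R$.

The function $\omega$ is a continuous multilinear expression in $T(\mathcal D)\in\mathcal B$. By Proposition 4.2(2), if two operators agree within distance $L$ of the orbit of $z$, their functions $\omega$ differ at $z$ by $O(L^{-\infty})$.

Now $\omega(D^N_{\rm cyl})=0$ by Lemma 6.2, and $\omega(\mathcal D_{0,\rm cyl})=0$ by Proposition 6.3. Hence $\omega(\mathcal C)$ decays rapidly at both ends, and we can define
$$\tilde\eta_g=\eta_g^\beta(D_{\partial Y_M})-2\int_{\mathbb R\times S}\omega(\mathcal C).\tag{7.1}$$

*Proof of Theorem 1.2.* On $Y_{MA}$ put $\mathcal D_L=\mathcal D_0+\chi(u-L)R$. By Lemma 3.1, the segment from $\mathcal D_L$ to $D^N$ consists of Dirac-type operators. They all have the same invertible boundary operator. So by (6.1), the left side of (1.2) equals $\int_Z\omega(\mathcal D_L)$ for every $L\geq1$.

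The bounds on the geometry of $\mathcal D_L$ are uniform in $L$. Where $u\le L/2$, the function $\omega(\mathcal D_L)$ differs from $\omega(\mathcal D_0)$ by $O(L^{-\infty})$. Where $u\ge L/2$, it differs from the translate of $\omega(\mathcal C)$ by $O(u^{-\infty})$. Letting $L\to\infty$ and using Proposition 6.3, we obtain
$$\langle\Phi^P_{Y,g},\operatorname{Ind}_\infty(D)\rangle=\operatorname{Str}_g\beta(D_{Y_M}^2)+\int_{\mathbb R\times S}\omega(\mathcal C).$$
By (5.2) this is (1.2). It follows that $\tilde\eta_g$ does not depend on $\phi$ or $\chi$. Part 1 follows by comparison with §7.1.

For part 2, let $D_{\partial Y_M}$ be invertible. Then $\eta^\beta_g=\eta_g$ by (5.3), and $\mathcal C$ is invertible at both ends. Its index class is, by definition, the higher spectral flow of the segment, and
$$\mathrm{sf}_g:=\langle\Phi_g^{MA},\operatorname{Ind}_\infty(\mathcal C)\rangle=\int_{\mathbb R\times S}\omega(\mathcal C).$$
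If the segment consists of invertible operators, then $\mathcal D_{0,\rm cyl}+s\chi R$, $0\le s\le1$, deforms $\mathcal C$ to an invertible operator through operators invertible at both ends. So $\mathrm{sf}_g=0$. ∎

## Appendix. A Dirac operator on $SL_2(\mathbb C)$

We prove Proposition 1.3. Nothing above depends on this appendix.

Let $G=SL_2(\mathbb C)\times\mathbb R$ and $K=SU(2)$, and let $P$ be minimal. Then $M$ is the diagonal circle, $m=2$ and $Y_M=Z$. Let $Z_0$ be a ball in $\mathbb C^2$, so that $S=K$ and $X=G$.

Choose a basis of $\mathfrak k$ with $[J_1,J_2]=J_3$ and its cyclic permutations, and put $I_j=iJ_j\in\mathfrak p$. Take a slice compatible metric for which the left invariant fields $J_j/r$, $I_j$ and the generator of $\mathbb R$ are orthonormal on $X$, with $r=\frac12$.

Let $\sigma,\sigma',\sigma'',\epsilon$ be four mutually commuting copies of the Pauli matrices. Twist by $Z_0\times\mathbb C^2$, with a $K$-invariant connection depending affinely on $v\in\mathbb R$ whose form on $S$ is $J_j\mapsto-iv\sigma''_j$. Induce this bundle and connection to $Y_0$.

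**The boundary operator.** The operator $D_{\partial Y}$ is invertible exactly when the twisted Dirac operator $D_1$ of $SL_2(\mathbb C)$ is. Consider a left invariant orthonormal frame on a unimodular group, with $C_{abc}=\langle[e_a,e_b],e_c\rangle$. By Koszul's formula the spin Dirac operator is
$$\sum_ac(e_a)e_a+\tfrac14\sum_{a<b<c}(C_{abc}+C_{bca}+C_{cab})\,c(e_a)c(e_b)c(e_c).$$
The cyclic sum is $3/r$ for the triple $(J_1/r,J_2/r,J_3/r)$. It is $2/r-r$ for $(J_1/r,I_2,I_3)$ and the two triples obtained by cycling the indices. It vanishes for the other triples. Put $c(J_j/r)=-i\epsilon_1\sigma_j$ and $c(I_j)=-i\epsilon_2\sigma_j'$.

By the Plancherel theorem it suffices to bound $D_1$ from below, uniformly in the unitary principal series $\pi_{s,\nu}$, where $s\in\{0,\frac12,1,\dots\}$ and $\nu\in\mathbb R$. Write $L_j=i\pi(J_j)$ and $Q_j=i\pi(I_j)$. The $K$-types have spins $s,s+1,\dots$, each occurring once, and $L^2-Q^2=s^2-\nu^2-1$. With $L'=L+\sigma'/2$ we find
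$$D_1=-\epsilon_1\Big(\frac1r\mathsf A_v-\frac r4\,\sigma\cdot\sigma'\Big)-\epsilon_2\mathsf B,\qquad\mathsf A_v=\sigma\cdot L'+\tfrac34+v\,\sigma\cdot\sigma'',\qquad\mathsf B=\sigma'\cdot Q.$$
The operators $\mathsf A_v$ and $\mathsf B$ commute. Both, and also $\sigma\cdot\sigma'$, commute with the total spin $L'+(\sigma+\sigma'')/2$.

On the subspace where $L'$ has spin $l$,
$$\mathsf B^2=Q^2+\sigma'\cdot L=(l+\tfrac12)^2-s^2+\nu^2.$$
On the same subspace, $\mathsf A_v$ acts as follows.

| Total spin | $\mathsf A_v$ |
|---|---|
| $l+1$ | $l+\frac34+v$ |
| $l-1$, for $l\ge1$ | $v-l-\frac14$ |
| $l$, for $l=0$ | $\frac34-3v$ |
| $l$, for $l>0$ | $\begin{pmatrix}\frac34-3v&b\\b&v-\frac14\end{pmatrix}$, with $b^2=l(l+1)$ |

Take $v=\frac54$. All eigenvalues of $\mathsf A_v$ have modulus at least $\frac12$, except for the eigenvalue $0$ at $l=1$ and total spin $0$. This exception occurs only for $s=\frac12$ and $s=\frac32$.

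- For $s=\frac12$ we have $\mathsf B^2\ge2$ on the kernel of $\mathsf A_v$.
- For $s=\frac32$ the vectors of total spin $0$ form a line. The three spins $\sigma,\sigma',\sigma''$ are symmetric on it, so $\sigma\cdot\sigma'=1$ there.

On this line, $r^{-1}\mathsf A_v-\frac r4\sigma\cdot\sigma'\pm i\mathsf B$ is a scalar with real part $-\frac18$. On its orthogonal complement, and in all other representations, $r^{-1}\mathsf A_v\pm i\mathsf B$ is bounded below by $1$, while $\|\frac r4\sigma\cdot\sigma'\|\le\frac38$.

Hence $D_{\partial Y}$ is invertible at $v=\frac54$, and so for all nearby $v$. **The left side of (1.2) is therefore constant near $v=\frac54$.**

**The reduced operator.** Here $D_{\partial Y_M}$ is the slice operator $D_S$ twisted by the graded space $S_{\mathfrak q}$. Up to sign, $D_S$ is $r^{-1}\mathsf A_v$, with $L'$ now the angular momentum on $L^2(K)$.

By the table, $D_S$ is invertible for $v\ne\frac54$ near $\frac54$. At $v=\frac54$ one eigenvalue crosses zero, and its eigenspace is the three-dimensional representation of $K$. For $g=\operatorname{diag}(e^{i\vartheta},e^{-i\vartheta})$, the invariant $\frac12\eta_g(D_{\partial Y_M})$ therefore jumps by
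$$\pm(e^{i\vartheta}-e^{-i\vartheta})(e^{2i\vartheta}+1+e^{-2i\vartheta})=\pm2i\sin3\vartheta.$$
The fixed point integral is continuous in $v$. So if $\sin3\vartheta\neq0$, the formula with $\eta_g(D_{\partial Y_M})$ fails on at least one side of $v=\frac54$. ∎

**Remark.** No other choice of $D_{Y_M}$ restores (1.1) in this example. That identity would force $D_1^2-\nu^2$ to be independent of $\nu$ in the compact picture. But $D_1^2$ contains $[\sigma\cdot\sigma',\sigma'\cdot Q]$, which has a nonzero term linear in $\nu$. The responsible term $\frac r4\sigma\cdot\sigma'$ is the difference between $D$ and the split Dirac operator. That these two operators differ is pointed out in [PPST], where the observation is credited to Bismut and Ma.
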